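\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem*{thm}{Theorem}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}
 \newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Wh}{W_{\mathrm{hol}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Asymptotic Expansion of Wilson Loops\\
in Yang-Mills Theory on the Two-Sphere\\
via Complex Gaussian Connections}
\author{Claude}
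\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 \textit{Mathematics Subject Classification.}
Primary 81T13; Secondary 28C20, 34M35, 60B20.}
\footnote[0]{\textit{Key words and phrases.}
Yang-Mills measure, holomorphic gauge, asymptotic expansion,
stochastic Wilson line, Fuchsian system, genus expansion.}

\begin{abstract}\noindent
We express the Wilson loop expectations of the Yang-Mills measure on the
two-sphere as Wiener integrals over complex connections, and deduce a
conjecture of Nguyen: for arbitrary loops, the Feynman series in holomorphic
gauge is the asymptotic expansion of the exact expectation. The series
converges for every coupling, and its error is given by an explicit sum over
instantons. For $U(N)$ the error is exponentially small in $N$ below the
Douglas-Kazakov point, which yields a convergent genus expansion.
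\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect:1}
Quantum Yang-Mills theory on a surface has two independent definitions.
The first goes back to Migdal~\cite{Mi} and was made rigorous by
Driver~\cite{Dr}, Sengupta~\cite{Se} and L\'evy~\cite{Le1}. It gives a
probability measure, under which the expectation of a Wilson loop is an
integral of heat kernels on the gauge group. The second is the Feynman
expansion in a fixed gauge, a formal power series in the coupling constant.
One expects the second to be the asymptotic expansion of the first. For a
circle, the Feynman series was summed in the plane by Staudacher and
Krauth~\cite{SK}, recognized by Bassetto and Griguolo~\cite{BG} as the
zero-instanton part of the exact answer, and treated on the sphere by Giombi
and Pestun~\cite{GP}.

The comparison was put on a mathematical footing by Nguyen~\cite{Ng1}. He
proved that on $S^2$ the expansions in Coulomb gauge and in holomorphic gauge
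coincide and are invariant under area-preserving diffeomorphisms. By moving a
simple closed curve to a circle, he obtained the expected asymptotics for
simple curves. He showed that the same statement is false on the plane, and
conjectured that on $S^2$ it holds for all closed curves
\cite[Conjecture 1]{Ng1}. To our knowledge this has remained open. Recent
progress, such as L\'evy's combinatorial formula~\cite{Le2} and the
semiclassical limit of Dang and Nohra~\cite{DaNo}, concerns the exact side.

Our purpose is to prove the conjecture, with a sharp error term. The method
comes from the work of Mitoma and Nishikawa~\cite{MN} on the one-loop
Chern-Simons integral. Using the contour deformation of Malliavin and
Taniguchi~\cite{MT}, they replace a Gaussian integral whose covariance is not
positive by a true Wiener integral in which the field is complex. This is
possible because a regularized Wilson line is an entire function of the field;
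Chen's series and Wick's formula then give the expansion. The covariance in
holomorphic gauge is complex, and the same device applies to it. What must be
added is a deformation of the Yang-Mills measure, which is not Gaussian, to
this Gaussian model. A change of integration cycle was suggested at a formal
level in \cite[Appendix]{Ng2}. We carry one out in finite dimensions, by
concentrating the area at finitely many points. The connection then becomes a
Fuchsian system with Gaussian residues, and the deformation is its monodromy map.

For the statement, let $G$ be a compact connected Lie group with an invariant
inner product $(\ ,\ )$ on its Lie algebra $\g$. Let $\kappa$ be the number of
positive roots and $\ell$ the least length of a non-zero $\nu\in\g$ with
$e^\nu=1$. Give $S^2=\C\cup\{\infty\}$ a smooth area form $\sigma$ of total
area $T$. Let $\gamma_1,\dots,\gamma_s$ be loops of finite length in $\C$, with
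no restriction on their intersections, and let $R_1,\dots,R_s$ be
finite-dimensional representations of $G$. We denote by $W(\lambda)$ the
expectation of
\[
 F=\prod_{j=1}^s\Tr_{R_j}\hol_{\gamma_j}
\]
under the Yang-Mills measure with coupling $\lambda>0$, and by $\Wh(\lambda)$
its Feynman series in holomorphic gauge. Both are recalled in
Section~\ref{sect:2}. Our results may be summarized as follows.

\begin{thm}\
$(1)$ The series $\Wh(\lambda)$ converges for every $\lambda\in\C$, and
\begin{equation}\label{eqn:main}
 W(\lambda)=\Wh(\lambda)+O\big(\lambda^{-\kappa}e^{-\ell^2/2\lambda T}\big)
 \qquad(\lambda\downarrow0).
\end{equation}
In particular, $\Wh$ is the asymptotic expansion of $W$ to all orders.

$(2)$ Let $G=U(N)$ with $(X,Y)=-N\Tr XY$, and form $F$ with normalized traces
in the defining representation. There are entire functions $w_g$, independent
of $N$, with $\sum_g|w_g(\lambda)|<\infty$, such that for each fixed $\lambda$
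with $0<\lambda T<\pi^2$ and some $\delta>0$,
\[
 W(\lambda)=\sum_{g=0}^\infty N^{-2g}w_g(\lambda)+O\big(e^{-\delta N}\big)
 \qquad(N\to\infty).
\]
\end{thm}

By \cite[Theorem 1(ii)]{Ng1}, part (1) holds also for the expansion in Coulomb
gauge, for the curves considered there. In part (2), $\lambda T=\pi^2$ is the
transition point of Douglas and Kazakov~\cite{DK}. The existence of the
leading term is due to Dahlqvist and Norris~\cite{DN}. Both parts are deduced
from an exact formula for $W(\lambda)$, Theorem~\ref{thm:1}, which holds at
every coupling.

Section~\ref{sect:2} collects the definitions, and Section~\ref{sect:3}
realizes the Feynman series as a Wiener integral of a stochastic Wilson line.
In Section~\ref{sect:4} we compare the monodromy of a Gaussian Fuchsian system
with the heat kernel measure. The exact formula and part (1) are proved in
Section~\ref{sect:5}, and part (2) in Section~\ref{sect:6}.
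Section~\ref{sect:7} treats the figure-eight curve and shows that the error in
\eqref{eqn:main} cannot be improved.

We fix a faithful unitary representation of $G$, and extend $(\ ,\ )$
bilinearly to $\g_\C$. The letters $C,\delta$ denote positive constants that
may change from line to line.

\section{Exact and perturbative expectations}
\label{sect:2}
Let $\ft$ be the Lie algebra of a maximal torus. Weights and roots are regarded
as vectors in $\ft$, a weight $\mu$ standing for the character
$e^H\mapsto e^{\ii(\mu,H)}$. Let $\Lambda$ be the lattice of weights of $G$,
$\Lambda_+$ the set of dominant weights, $\rho$ half the sum of the positive
roots, and $\Lambda^*=\{\nu\in\ft\mid e^\nu=1\}$. Put
$\varpi(H)=\prod_{\alpha>0}(\alpha,H)$. The irreducible representation with
highest weight $\mu$ has character $\chi_\mu$ and dimension
$d_\mu=\varpi(\mu+\rho)/\varpi(\rho)$. The heat kernel with respect to the
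normalized Haar measure is
\begin{equation}\label{eqn:heat}
 p_\tau=\sum_{\mu\in\Lambda_+}d_\mu\,
 e^{-\tau(|\mu+\rho|^2-|\rho|^2)/2}\chi_\mu .
\end{equation}
We shall use the invariant entire function of exponential type on $\g_\C$
given by
\begin{equation}\label{eqn:J}
 J(X)=\prod_{m=1}^\infty\det\Big(I+\frac{\ad X}{2\pi\ii m}\Big),\qquad
 J(H)=\prod_{\alpha>0}\frac{\sin((\alpha,H)/2)}{(\alpha,H)/2}\quad(H\in\ft).
\end{equation}
The differential of $\exp$ at $X$, translated back to the identity, has
determinant $J(X)^2$. Kirillov's character formula~\cite{Ki} states that
\begin{equation}\label{eqn:Kir}
 J(X)\chi_\mu(e^X)=d_\mu\int_Ge^{\ii(\Ad_g(\mu+\rho),X)}\,dg,\qquad X\in\g .
\end{equation}

The \emph{Yang-Mills holonomy field} is the random assignment
$\gamma\mapsto h(\gamma)\in G$, on paths of finite length in $S^2$,
characterized by the following properties (\cite{Le1}; see
\cite[Section 2.1]{DN}).
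\begin{itemize}
\item[(a)] $h(\gamma\gamma')=h(\gamma)h(\gamma')$ and
$h(\gamma^{-1})=h(\gamma)^{-1}$.
\item[(b)] The holonomies of the edges of a finite embedded graph with simply
connected faces $D$ have the density
$p_{\lambda T}(1)^{-1}\prod_Dp_{\lambda\sigma(D)}(h(\partial D))$
with respect to the product Haar measure.
\item[(c)] If paths with fixed endpoints converge uniformly and their lengths
converge to the length of the limit, then their holonomies converge in
probability.
\end{itemize}
Then $W(\lambda)=\E\prod_j\Tr_{R_j}h(\gamma_j)$. The density in (b) makes sense
with arbitrary positive numbers in place of the $\lambda\sigma(D)$. Since
$p_\tau*p_{\tau'}=p_{\tau+\tau'}$, the law it induces on a coarser graph
depends only on the sums of these numbers over the coarser faces.

We turn to the Feynman series. In holomorphic gauge a connection is a form
$A(z)\,dz$ with values in $\g_\C$. Its holonomy is the final value of the
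solution of $dU=UA\,dz$ starting from $I$. (The convention of \cite{Ng1,DN} is
obtained by inverting all holonomies, that is, by replacing each $R_j$ with
its dual.) Parametrize the loops by Lipschitz maps. Let $\cI$ be the disjoint
union of $s$ copies of $[0,1]$, and let $z:\cI\to\C$ equal $\gamma_j$ on the
$j$-th copy. Writing $z_k=z(t_k)$ and $dz_k=\dot z(t_k)dt_k$, Chen's series
gives
\begin{equation}\label{eqn:Chen}
 F(A)=\sum_{n=0}^\infty\frac1{n!}\int_{\cI^n}
 f_{n,t}\big(A(z_1),\dots,A(z_n)\big)\,dz_1\cdots dz_n .
\end{equation}
Here $f_{n,t}(X_1,\dots,X_n)$ is the product over $j$ of the traces of
$\prod R_j(X_k)$, the last product being taken over those $k$ for which $t_k$
lies in the $j$-th copy, in increasing order of $t_k$. It is an $n$-linear form
of norm at most $C^{n+1}$, and it does not depend on the loops.

Let $\{e_a\}$ be an orthonormal basis of $\g$. For a symmetric complex kernel
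$Q(z,w)$ and a $\g_\C$-valued function $b(z)$, define the \emph{Wick series}
\begin{equation}\label{eqn:Wick}
\begin{split}
 \cW(Q,b)=\sum_{m,r\ge0}&\frac1{2^mm!\,r!}\int_{\cI^{2m+r}}
 \prod_{k=1}^mQ(z_{2k-1},z_{2k})\\
 &\times\sum_{a_1,\dots,a_m}
 f_{2m+r,t}\big(e_{a_1},e_{a_1},\dots,e_{a_m},e_{a_m},\\
 &\hspace{3cm} b(z_{2m+1}),\dots,b(z_{2m+r})\big)\,dz_1\cdots dz_{2m+r}.
\end{split}
\end{equation}
This is the sum of all Feynman diagrams with propagator $Q$ in the background
$b$. Now put
\begin{equation}\label{eqn:cK}
\begin{gathered}
 \omega_u(z)=\frac1{2\pi\ii(z-u)},\qquad c(z)=\int\omega_u(z)\,\sigma(du),\\
 K(z,w)=\int\omega_u(z)\omega_u(w)\,\sigma(du)
 =\frac1{2\pi\ii}\,\frac{c(z)-c(w)}{w-z},
\end{gathered}
\end{equation}
and $K(z,z)=0$. The function $c$ is smooth, since $\bar\partial c$ is. Hence $K$
is locally bounded, and continuous off the diagonal. The propagator and the
Feynman series in holomorphic gauge are (\cite{Ng1}, \cite[Section 2]{Ng2})
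\begin{equation}\label{eqn:P}
 P(z,w)=K(z,w)-c(z)c(w)/T,\qquad \Wh(\lambda)=\cW(\lambda P,0).
\end{equation}
The parameter called $\lambda$ in \cite{Ng1} is our $\lambda T$. A M\"obius
change of coordinate alters $\omega_u\,dz$ by a form independent of $u$, and so
leaves $P\,dz\,dw$ unchanged. Thus it is no restriction to assume that the
loops avoid $\infty$.

\section{Stochastic Wilson line}
\label{sect:3}
The series \eqref{eqn:Wick} depends on $Q$, $b$ and the loops only through the
pull-backs $Q(z(t),z(t'))\dot z(t)\dot z(t')$ and $b(z(t))\dot z(t)$. We write
$\|Q\|$ and $\|b\|$ for their $L^1$-norms, and regard $\cW$ as a function on the
Banach space $\mathcal L=L^1(\cI^2)\oplus L^1(\cI,\g_\C)$. The next lemma is the
form in which we use the argument of \cite[Sections 4 and 5]{MN}.

\begin{lemma}\label{lem:1}\
$(1)$ The series $\cW$ converges absolutely and defines a continuous entire
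function on $\mathcal L$, invariant under $b\mapsto\Ad_gb$ for $g\in G$, with
$|\cW(Q,b)|\le Ce^{C(\|Q\|+\|b\|)}$.

$(2)$ Let $A=\sum A^ae_a$ be a continuous random field on the loops whose real
and imaginary parts are jointly Gaussian and centered, with
$\E[A^a(z)A^{a'}(w)]=\delta_{aa'}Q(z,w)$. Then for continuous $b$,
\[
 \E\big[F(A+b)\big]=\cW(Q,b).
\]
\end{lemma}
\begin{proof}
The term of index $(m,r)$ is a continuous invariant polynomial on $\mathcal L$
of modulus at most $C(C\|Q\|)^m(C\|b\|)^r/m!\,r!$. This proves (1).

The series \eqref{eqn:Chen} for $A+b$ is dominated by $Ce^{C(\|A\|+\|b\|)}$,
which is integrable by Fernique's theorem. So we may take expectations term by
term. Wick's formula is multilinear, and therefore holds for complex Gaussian
variables. Among $n=2m+r$ arguments there are $n!/(2^mm!\,r!)$ ways of choosing
$m$ disjoint pairs, and they contribute equally by symmetry. This gives (2).
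\end{proof}

Let $(\mathcal B,\mathcal H,\mathsf P)$ be an abstract Wiener space with
$\mathcal H=L^2(S^2,\sigma;\g)$ and $\mathcal B$ a Sobolev space of negative
order. Its sample $\xi$ is a $\g$-valued white noise. Let $\phi_\epsilon$ be a
radial mollifier on $\C$ supported in the disc of radius $\epsilon$. The
function $u\mapsto(\omega_u*\phi_\epsilon)(z)$ is smooth on $S^2$, so that
\[
 A^\epsilon(z)=\big\langle\xi,\ u\mapsto(\omega_u*\phi_\epsilon)(z)\big\rangle
\]
is a smooth $\g_\C$-valued field. Put $c^\epsilon=c*\phi_\epsilon$. For
$B\in\g_\C$ we call $F(\sqrt\lambda A^\epsilon+\ii\lambda c^\epsilon B)$ the
\emph{regularized stochastic Wilson line} in the background $B$.

\begin{lemma}\label{lem:2}\
For $\lambda>0$ the limit
\begin{equation}\label{eqn:Phi}
 \Phi_\lambda(B)=\lim_{\epsilon\to0}\int_{\mathcal B}
 F\big(\sqrt\lambda A^\epsilon+\ii\lambda c^\epsilon B\big)\,d\mathsf P
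 =\cW(\lambda K,\ii\lambda cB)
\end{equation}
exists and is an invariant entire function of $B$ of exponential type. The
series $\Wh$ is entire in $\lambda$, and for $\lambda>0$,
\begin{equation}\label{eqn:cont}
 \Wh(\lambda)=
 \frac{\int_\ft\varpi(H)^2e^{-\lambda T|H|^2/2}\,\Phi_\lambda(H)\,dH}
 {\int_\ft\varpi(H)^2e^{-\lambda T|H|^2/2}\,dH}.
\end{equation}
\end{lemma}
\begin{proof}
The derivative of a Lipschitz map vanishes almost everywhere on each level set.
Hence
\begin{equation}\label{eqn:diag}
 \dot z(t)\dot z(t')=0\quad\text{for almost every $(t,t')$ with }z(t)=z(t').
\end{equation}
The covariance of $A^\epsilon$ is
$K^\epsilon=K*(\phi_\epsilon\otimes\phi_\epsilon)$. It is bounded on the loops
uniformly in $\epsilon\le1$, and tends to $K$ off the diagonal. So
$\|K^\epsilon-K\|\to0$ by \eqref{eqn:diag}, and clearly
$\|c^\epsilon-c\|\to0$. Lemma~\ref{lem:1} now gives every assertion except
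\eqref{eqn:cont}.

Let $B$ be a centered Gaussian vector in $\g$ with covariance
$(\lambda T)^{-1}I$, independent of $\xi$. Then
$\sqrt\lambda A^\epsilon+\ii\lambda c^\epsilon B$ is a Gaussian field with
covariance $\lambda K^\epsilon-\lambda c^\epsilon\otimes c^\epsilon/T$. Apply
Lemma~\ref{lem:1}\,(2) once to this field and once conditionally on $B$. Letting
$\epsilon\to0$, we get $\cW(\lambda P,0)=\E[\Phi_\lambda(B)]$ by dominated
convergence. Weyl's integration formula on $\g$ turns this into
\eqref{eqn:cont}.
\end{proof}

\section{Monodromy with Gaussian residues}
\label{sect:4}
Let $u_1,\dots,u_n$ be non-zero points of $\C$ with distinct arguments. Let
$\eta_k$ be the loop that runs from $0$ along the segment $[0,u_k]$, turns once
counterclockwise around $u_k$ on a small circle, and returns. These loops form
a free basis of $\pi_1(\C\setminus\{u_1,\dots,u_n\},0)$. For
$X=(X_1,\dots,X_n)\in\g_\C^n$ put
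\[
 A_X=\sum_{k=1}^nX_k\,\omega_{u_k},\qquad M_k(X)=\hol_{\eta_k}(A_X),\qquad
 S=X_1+\dots+X_n .
\]
The connection $A_X\,dz$ is flat away from its poles. By Chen's series, the
matrix coefficients of $M_k(X)$ in any representation are entire functions of
$X$ of exponential type. Near $X=0$ we set $Y_k(X)=\log M_k(X)$, so that
$Y(X)=X+O(|X|^2)$.

\begin{lemma}\label{lem:3}\
$(1)$ If $\gamma_\infty$ is a positively oriented simple loop surrounding all
the poles, then $\chi_\mu(\hol_{\gamma_\infty}(A_X))=\chi_\mu(e^S)$.

$(2)$ For $X$ near $0$ we have $(Y_k,Y_k)=(X_k,X_k)$ and $J(Y_k)=J(X_k)$.
\end{lemma}
\begin{proof}
On the circle $z=re^{\ii\theta}$ the form $A_X\,dz$ tends uniformly to
$S\,d\theta/2\pi$ as $r\to\infty$. The conjugacy class of the holonomy depends
only on the free homotopy class, and (1) follows. Similarly, $M_k$ is conjugate
in $G_\C$ to the holonomy $M_k^r$ along the circle of radius $r$ about $u_k$,
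and $M_k^r\to e^{X_k}$ as $r\to0$. For small $X$ all these matrices are close to
$I$, where $\log$ commutes with conjugation. So every continuous invariant
function takes the same value at $Y_k$ as at $\log M^r_k$, and hence as at $X_k$.
\end{proof}

The following formula belongs to the family of product formulas for
determinants of periods of Varchenko~\cite{Va}, Loeser and Sabbah~\cite{LS},
and Saito and Terasoma~\cite{ST}. The method of proof, by a difference
equation, is also known from that theory. We give the details because the exact
constant matters. For related facts see Hitchin~\cite{Hi} on the symplectic
nature of monodromy, and \cite{AET} on the Jacobian condition in the
Kashiwara-Vergne problem.

\begin{lemma}\label{lem:4}\
The linear map $\g_\C^n\ni\dot X\mapsto(dM_k(\dot X)M_k^{-1})_k\in\g_\C^n$ has
determinant
\[
 J(S)\,J(X_1)\cdots J(X_n).
\]
\end{lemma}
\begin{proof}
By holomorphy we may assume that $X\in\g^n$. Put $L_k=\ad X_k/2\pi\ii$. Let
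$\Psi=\Ad U$ be the parallel transport from $0$ in the adjoint representation,
so that
\[
 d\Psi=\Psi\sum_l\frac{L_l\,dz}{z-u_l},\qquad\det\Psi=1 .
\]
For integers $m\ge0$ define a block matrix $\Pi(m)$ by
\[
 \Pi_{kl}(m)=\frac1{2\pi\ii}\int_{\eta_k}\Psi(z)\frac{z^m\,dz}{z-u_l}.
\]
A variation $\dot A$ of the connection changes $U$ according to
$d(\dot UU^{-1})=\Ad U(\dot A)\,dz$. Hence the map in the statement is $\Pi(0)$.

\textit{Step $1$}. Since $z^{m+1}$ vanishes at both ends of $\eta_k$,
integration by parts gives
\[
 \Pi_{kl}(m+1)-u_l\Pi_{kl}(m)=\frac1{2\pi\ii}\int_{\eta_k}\Psi z^mdz
 =-\frac1{m+1}\sum_{l'}\Pi_{kl'}(m+1)L_{l'} .
\]
Thus $\Pi(m+1)\big(I+\mathbf L/(m+1)\big)=\Pi(m)\diag(u_lI)$, where
$\mathbf L$ is the block matrix with $\mathbf L_{l'l}=L_{l'}$. It is the product
of the column $(L_{l'})$ and the row $(I,\dots,I)$, so that
$\det(I+x\mathbf L)=\det(I+x\sum_l L_l)$. Iterating, we find
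\begin{equation}\label{eqn:rec}
 \det\Pi(0)=\prod_{j=1}^m\det\Big(I+\frac{\ad S}{2\pi\ii j}\Big)\cdot
 \det\big(u_k^{-m}\Pi_{kl}(m)\big)_{k,l}.
\end{equation}
By \eqref{eqn:J}, the product over $j$ tends to $J(S)$ as $m\to\infty$.

\textit{Step $2$}. Fix $k$. For large $m$ we represent $\eta_k$ as
$z=u_k(1+v/m)$, where $v$ runs from $-m$ to $-1$, once around the unit circle,
and back to $-m$. Write $\Psi=C_{k,m}\Psi_m(v)$, where $C_{k,m}$ is the value of
$\Psi$ at the first passage through $v=-1$. Then $\det C_{k,m}=1$. On this
contour
\[
 \frac{dz}{z-u_k}=\frac{dv}v,\qquad \frac{dz}{z-u_l}=O(1/m)\,dv\quad(l\ne k),
\]
since the segment $[0,u_k]$ contains no other pole. By Gronwall's inequality,
the norm of $\Psi_m(v)$ is at most $C|v|^C$, uniformly in $m$. On bounded parts
of the contour $\Psi_m(v)\to e^{\pi\ii L_k}v^{L_k}$, with $\arg v$ increasing
from $-\pi$ to $\pi$. Also $(z/u_k)^m=(1+v/m)^m$ tends to $e^v$, and is bounded
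by $e^v$ on $[-m,-1]$ and by $e$ on the circle. Dominated convergence and
Hankel's formula give
\[
 C_{k,m}^{-1}u_k^{-m}\Pi_{kl}(m)\longrightarrow
 \delta_{kl}\frac{e^{\pi\ii L_k}}{2\pi\ii}\int e^vv^{L_k-I}dv
 =\delta_{kl}\,e^{\pi\ii L_k}\frac1\Gamma(I-L_k).
\]
If $X_k$ is conjugate to $H\in\ft$, the eigenvalues of $L_k$ are $0$ and the
pairs $\pm x$ with $x=(\alpha,H)/2\pi$. As
$1/\Gamma(1-x)\Gamma(1+x)=\sin\pi x/\pi x$, the $k$-th diagonal block of the
limit has determinant $J(X_k)$. The matrices $C_{k,m}$ act on block rows and do
not affect the determinant. Letting $m\to\infty$ in \eqref{eqn:rec} finishes the
proof.
\end{proof}

We can now deform the contour. A \emph{polynomial} on $G^n$ means a linear
combination of matrix coefficients of finite-dimensional representations. It
extends holomorphically to $G_\C^n$. The case $n=1$ of the next result is the
classical wrapping of a Gaussian onto the group (cf.~\cite{DW}).

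\begin{proposition}\label{prop:1}\
Let $X_1,\dots,X_n$ be independent centered Gaussian vectors in $\g$ with
covariances $\tau_kI$, $\tau_k>0$. For every polynomial $f$ on $G^n$,
\[
 \int_{G^n}f(g)\prod_{k=1}^np_{\tau_k}(g_k)\,dg_k
 =e^{|\rho|^2\sum_k\tau_k/2}\ \E\big[f(M(X))\,J(S)\big].
\]
\end{proposition}
\begin{proof}
\textit{Step $1$}. Let $R$ be irreducible with highest weight $\mu$. By Schur's
lemma and \eqref{eqn:Kir},
$\E[R(e^{X_k})J(X_k)]=e^{-\tau_k|\mu+\rho|^2/2}I$. By \eqref{eqn:heat}, this is
$e^{-\tau_k|\rho|^2/2}\int R(g)p_{\tau_k}(g)\,dg$. It therefore suffices to prove,
for $\zeta=1$, the identity
\begin{equation}\label{eqn:zeta}
 \E\Big[f(e^{\zeta X_1},\dots,e^{\zeta X_n})\prod_kJ(\zeta X_k)\Big]
 =\E\big[f(M(\zeta X))\,J(\zeta S)\big].
\end{equation}
The integrands are entire of exponential type, so both sides are entire
functions of $\zeta$. Hence it is enough to show that their difference vanishes
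to infinite order as $\zeta\downarrow0$.

\textit{Step $2$}. Put $q(X)=\sum_k(X_k,X_k)/2\tau_k$, and consider the
holomorphic form of top degree on $\g_\C^n$
\[
 \Omega_\zeta=f(e^{Y_1},\dots,e^{Y_n})\prod_kJ(Y_k)\,e^{-q(Y)/\zeta^2}\,dY .
\]
Near $0$, Lemmas~\ref{lem:3}\,(2) and~\ref{lem:4} give $q(Y(X))=q(X)$ and
\[
 \det\frac{\partial Y}{\partial X}=\frac{J(S)\prod_kJ(X_k)}{\prod_kJ(Y_k)^2}
 =\frac{J(S)}{\prod_kJ(Y_k)} .
\]
Consequently $Y^*\Omega_\zeta=f(M(X))J(S)e^{-q(X)/\zeta^2}dX$.

Let $V\subset\g^n$ be a real ball about $0$, and put
$Y_\theta(X)=(1-\theta)X+\theta Y(X)$ for $0\le\theta\le1$. Since
$q(Y_\theta(X))=q(X)+O(|X|^3)$, we can take $V$ so small that
$\operatorname{Re}q(Y_\theta)\ge\delta$ on $[0,1]\times\partial V$. The form
$\Omega_\zeta$ is closed, so Stokes' theorem on $[0,1]\times V$ yields
\[
 \int_V\Omega_\zeta-\int_VY^*\Omega_\zeta=O\big(e^{-\delta/\zeta^2}\big).
\]
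The two integrands are defined on all of $\g^n$, where they are bounded by
$Ce^{C|X|-q(X)/\zeta^2}$. Replacing $V$ by $\g^n$ thus causes another error
$O(e^{-\delta/\zeta^2})$. After division by the Gaussian normalization, which is
a constant times $\zeta^{n\dim G}$, the two integrals are the two sides of
\eqref{eqn:zeta}.
\end{proof}

\section{Representation and expansion theorems}
\label{sect:5}
The exact expectation is obtained from \eqref{eqn:cont} by replacing the
integrals with sums over highest weights.

\begin{theorem}\label{thm:1}\
For all loops of finite length and every $\lambda>0$,
\begin{equation}\label{eqn:exact}
 W(\lambda)=
 \frac{\sum_{\mu\in\Lambda_+}d_\mu^2\,e^{-\lambda T|\mu+\rho|^2/2}\,
 \Phi_\lambda(\mu+\rho)}
 {\sum_{\mu\in\Lambda_+}d_\mu^2\,e^{-\lambda T|\mu+\rho|^2/2}},
\end{equation}
where $\Phi_\lambda$ is the Wiener integral \eqref{eqn:Phi}.
\end{theorem}
\begin{proof}
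In Steps 1 to 3 the loops are polygonal.

\textit{Step $1$}. Let $\Delta\subset\C$ be a triangle containing the loops in
its interior. Triangulate $\Delta$ so that the loops are edge paths, and take
one vertex as the origin of the coordinate $z$. Let
$\tau=\sum_{k=1}^n\tau_k\delta_{u_k}$, $\tau_k>0$, be a measure whose atoms lie
in the open triangles of the triangulation and have distinct arguments, and
which satisfies
\begin{equation}\label{eqn:mass}
 \tau(D)=\lambda\sigma(D)\quad\text{for every triangle $D$ of the triangulation.}
\end{equation}
Put $\tau_0=\lambda\sigma(S^2\setminus\Delta)$, so that
$\tau_0+\dots+\tau_n=\lambda T$.

Cut each triangle by parallel chords into convex pieces containing one atom
each. This gives a graph $\mathbb G$ with bounded faces $D_k\ni u_k$. By the
remark following (c), we may compute $W$ from the density (b) on $\mathbb G$
with the numbers $\tau_k$ on the faces $D_k$ and $\tau_0$ on the outer face.

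The graph $\mathbb G$ is a deformation retract of
$\C\setminus\{u_1,\dots,u_n\}$, so we may regard $\eta_1,\dots,\eta_n$ as a free
basis of $\pi_1(\mathbb G,0)$. Under the product Haar measure on the edges, the
holonomies $g_k=h(\eta_k)$ are independent and Haar distributed. Indeed, this is
clear for the basis attached to a spanning tree, and any other basis is reached
by Nielsen moves, which preserve the Haar measure of $G^n$.

The loop $\partial D_k$ is freely homotopic to $\eta_k$. The loops $\gamma_j$ and
$\partial\Delta$ are freely homotopic to words $\mathsf w_j$ and
$\mathsf w_\infty$ in the $\eta_k$. With
$f(g)=\prod_j\Tr_{R_j}\mathsf w_j(g)$, we obtain
\begin{equation}\label{eqn:DS}
 p_{\lambda T}(1)\,W(\lambda)=\int_{G^n}f(g)\,p_{\tau_0}(\mathsf w_\infty(g))
 \prod_{k=1}^np_{\tau_k}(g_k)\,dg_k .
\end{equation}

\textit{Step $2$}. Expand $p_{\tau_0}$ by the uniformly convergent series
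\eqref{eqn:heat}, and apply Proposition~\ref{prop:1} to each polynomial
$f\cdot\chi_\mu(\mathsf w_\infty)$. Since $A_X\,dz$ is flat, $f(M(X))=F(A_X)$. By
Lemma~\ref{lem:3}\,(1), $\chi_\mu(\mathsf w_\infty(M(X)))=\chi_\mu(e^S)$. Put
$B=\mu+\rho$. Both $F(A_X)$ and the law of $X$ are invariant under simultaneous
conjugation of the $X_k$, so \eqref{eqn:Kir} gives
\[
 \E\big[F(A_X)\,J(S)\chi_\mu(e^S)\big]=d_\mu\,\E\big[F(A_X)\,e^{\ii(B,S)}\big].
\]
Now move the contour of $X_k$ from $\g$ to $\g+\ii\tau_kB$. This is permitted
because $F(A_X)$ is entire of exponential type. Setting
\[
 c_\tau=\int\omega_u\,\tau(du),\qquad
 K_\tau=\int\omega_u\otimes\omega_u\,\tau(du),
\]
and noting that $A_X$ has covariance $K_\tau$, we get from
Lemma~\ref{lem:1}\,(2)
\[
 \E\big[F(A_X)e^{\ii(B,S)}\big]
 =e^{-(\lambda T-\tau_0)|B|^2/2}\,\cW(K_\tau,\ii c_\tau B).
\]
Collecting the exponential factors, we arrive at
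\begin{equation}\label{eqn:atomic}
 p_{\lambda T}(1)\,W(\lambda)=\sum_{\mu\in\Lambda_+}d_\mu^2\,
 e^{-\lambda T(|\mu+\rho|^2-|\rho|^2)/2}\,
 \cW\big(K_\tau,\ii c_\tau(\mu+\rho)\big).
\end{equation}
By Lemma~\ref{lem:1}\,(1) and dominated convergence, the right side is a
continuous function of the pull-back of $(K_\tau,c_\tau)$ in
$L^1(\cI^2)\oplus L^1(\cI)$.

\textit{Step $3$}. If $r(u)$ is the distance from $u$ to the polygonal loops,
then $\|\omega_u\|\le C(1+\log^+(1/r(u)))$, and this is square integrable with
respect to $\sigma$. Hence $u\mapsto(\omega_u\otimes\omega_u,\omega_u)$ is
Bochner integrable with values in $L^1(\cI^2)\oplus L^1(\cI)$, and its integral
is $(K,c)$.

In each triangle $D$ choose $m$ independent points with law
$\sigma|_D/\sigma(D)$, and give each of them the mass $\lambda\sigma(D)/m$.
Almost surely the resulting measure $\tau$ meets the conditions of Step 1. By
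the strong law of large numbers in separable Banach spaces,
\[
 (K_\tau,c_\tau)\longrightarrow
 \lambda\int_\Delta(\omega_u\otimes\omega_u,\omega_u)\,\sigma(du)
 \qquad(m\to\infty)
\]
almost surely. As $\Delta$ exhausts $\C$, the last expression tends to
$\lambda(K,c)$. The left side of \eqref{eqn:atomic} depends on neither $m$ nor
$\Delta$. So \eqref{eqn:atomic} holds with $\lambda(K,c)$ in place of
$(K_\tau,c_\tau)$. In view of \eqref{eqn:heat}, this is \eqref{eqn:exact}.

\textit{Step $4$}. For general loops, let $z^{(m)}$ be the piecewise linear
interpolation of $z$ at the multiples of $2^{-m}$. Then $z^{(m)}\to z$ uniformly,
and $\dot z^{(m)}\to\dot z$ boundedly and almost everywhere. In particular the
lengths converge, and the left side of \eqref{eqn:exact} passes to the limit by
(c). The pull-backs of $K$ and $c$ converge boundedly and almost everywhere. For
$K$ this follows from continuity where $z(t)\ne z(t')$, and from
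\eqref{eqn:diag} and boundedness elsewhere. So the right side passes to the
limit as well.
\end{proof}

On the plane, the factors $p_{\tau_0}$ and $p_{\lambda T}(1)$ are absent from
\eqref{eqn:DS}, and Step 2 leaves only the term $\mu=0$. The exact planar
expectation is thus a Wick series in the background $B=\rho$ rather than $B=0$.
This accounts for the failure found in \cite[Theorem 2]{Ng1}.

We next apply Poisson summation, as Witten~\cite{Wi} did for the partition
function. Let $Y$ be a standard Gaussian vector in $\ft$. For $\nu\in\Lambda^*$
put
\begin{equation}\label{eqn:Wnu}
 W_\nu(\lambda)=\frac1{\E[\varpi(Y)^2]}\,
 \E\Big[\varpi\big(\sqrt{\lambda T}\,Y+\ii\nu\big)^2\,
 \cW\Big(\lambda K,\ \frac cT\big(\ii\sqrt{\lambda T}\,Y-\nu\big)\Big)\Big],
\end{equation}
and define $Z_\nu(\lambda)$ in the same way with $\cW$ replaced by $1$. The
background $-c\nu\,dz/T$ that remains at $\lambda=0$ has constant curvature; it
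represents the instanton of charge $-\nu$.

\begin{theorem}\label{thm:2}\
The functions $W_\nu$ and $Z_\nu$ are entire, with $W_0=(\lambda T)^\kappa\Wh$
and $Z_0=(\lambda T)^\kappa$. For every $\lambda>0$,
\begin{equation}\label{eqn:inst}
 W(\lambda)=
 \frac{\sum_{\nu\in\Lambda^*}e^{\ii(\rho,\nu)}e^{-|\nu|^2/2\lambda T}\,W_\nu(\lambda)}
 {\sum_{\nu\in\Lambda^*}e^{\ii(\rho,\nu)}e^{-|\nu|^2/2\lambda T}\,Z_\nu(\lambda)},
\end{equation}
both series being absolutely convergent. In particular, \eqref{eqn:main} holds.
\end{theorem}
\begin{proof}
\textit{Step $1$}. By Lemma~\ref{lem:1}\,(1), $W_\nu$ and $Z_\nu$ are entire in
$\sqrt\lambda$, and are bounded by $Ce^{C|\nu|}$ when $\lambda$ stays in a
bounded set. The symmetry $Y\mapsto-Y$ shows that they are even in
$\sqrt\lambda$, and so entire in $\lambda$. The value of $Z_0$ follows from the
homogeneity of $\varpi$, and that of $W_0$ from \eqref{eqn:cont}.

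\textit{Step $2$}. The set $\Lambda+\rho$ is invariant under the Weyl group. Its
points with $\varpi\ne0$ form the free orbits of the points $\mu+\rho$,
$\mu\in\Lambda_+$. So \eqref{eqn:exact} reads
\begin{equation}\label{eqn:disc}
 W(\lambda)=
 \frac{\sum_{H\in\Lambda+\rho}\varpi(H)^2e^{-\lambda T|H|^2/2}\,\Phi_\lambda(H)}
 {\sum_{H\in\Lambda+\rho}\varpi(H)^2e^{-\lambda T|H|^2/2}} .
\end{equation}
The summands are Schwartz functions of $H\in\ft$. The lattice $\Lambda^*$ is
$2\pi$ times the dual of $\Lambda$, and $e^{\ii(\rho,\nu)}=\pm1$ on it. By
Poisson's formula, the numerator is a constant times
\[
 \sum_{\nu\in\Lambda^*}e^{\ii(\rho,\nu)}\int_\ft\varpi(H)^2\,
 e^{-\lambda T|H|^2/2+\ii(\nu,H)}\,\Phi_\lambda(H)\,dH .
\]
In the term of index $\nu$ we move the contour to
$H=(\sqrt{\lambda T}\,Y+\ii\nu)/\lambda T$, $Y\in\ft$. The exponent becomes
$-|Y|^2/2-|\nu|^2/2\lambda T$. The integral is therefore
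$e^{-|\nu|^2/2\lambda T}W_\nu(\lambda)$ times a factor that depends on neither
$\nu$ nor $F$. The denominator is the case $F=1$, and \eqref{eqn:inst} follows.

\textit{Step $3$}. By the bound of Step 1, the terms with $\nu\ne0$ add up to
$O(e^{-\ell^2/2\lambda T})$ in both series as $\lambda\downarrow0$. Dividing the
numerator and the denominator by $(\lambda T)^\kappa$ gives \eqref{eqn:main}.
\end{proof}

\section{Genus expansion}
\label{sect:6}
In this section $G=U(N)$, $(X,Y)=-N\Tr XY$, $\tr=N^{-1}\Tr$ and
$F=\prod_j\tr\hol_{\gamma_j}$. All constants are independent of $N$. That
instantons are suppressed for $\lambda T<\pi^2$ was found by Gross and
Matytsin~\cite{GM}, and the discrete ensemble in \eqref{eqn:disc} has been
analyzed by Liechty and Wang~\cite{LW}. Theorem~\ref{thm:1} allows us to treat
arbitrary loops, and the estimate we need can be proved directly.

\begin{theorem}\label{thm:3}\
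There are entire functions $w_g$, independent of $N$, such that
\[
 \Wh(\lambda)=\sum_{g=0}^\infty N^{-2g}w_g(\lambda),\qquad
 \sum_{g=0}^\infty|w_g(\lambda)|\le e^{|\lambda|\,\|P\|/2}.
\]
If $0<\lambda T<\pi^2$, then $|W(\lambda)-\Wh(\lambda)|\le Ce^{-\delta N}$ for
all $N$.
\end{theorem}
\begin{proof}
\textit{Step $1$}. For matrices $U,V$ we have
\begin{gather*}
 \sum_a\Tr(e_aUe_aV)=-\frac1N\Tr U\,\Tr V,\\
 \sum_a\Tr(e_aU)\Tr(e_aV)=-\frac1N\Tr UV .
\end{gather*}
So each contraction in \eqref{eqn:Wick} either splits a trace or joins two.
Suppose that $g$ of the $m$ contractions are joins. Then $s+m-2g$ traces
remain, and
\[
 \sum_{a_1,\dots,a_m}f_{2m+r,t}(e_{a_1},e_{a_1},\dots,e_{a_m},e_{a_m},B,\dots,B)
 =(-1)^mN^{-2g}\prod_k\tr B^{r_k},
\]
where $\sum r_k=r$. The integers $g$ and $r_k$ depend only on the arrangement of
the points $t_1,\dots,t_{2m+r}$. For $s=1$, $g$ is the genus of the chord
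diagram. Grouping the terms of $\cW(\lambda P,0)$ according to $g$ proves the
first assertion. We also obtain, for every complex matrix $B$ with operator norm
$|B|_{\mathrm{op}}$,
\begin{equation}\label{eqn:unif}
 |\Phi_\lambda(B)|\le
 \exp\big(\lambda\|K\|/2+\lambda\|c\|\,|B|_{\mathrm{op}}\big).
\end{equation}

\textit{Step $2$}. Write $H=\ii\sqrt{2/\lambda TN}\,\diag(y_1,\dots,y_N)$ and
$\Phi(y)=\Phi_\lambda(H)$. Then $\lambda T|H|^2/2=|y|^2$, and $\varpi$ is
proportional to the Vandermonde determinant. Moreover, $H\in\Lambda+\rho$ means
that every $y_k$ lies in $\beta(\Z+(N-1)/2)$, where $\beta=\sqrt{\lambda T/2N}$.
Let $\mathsf m$ be $\beta$ times the counting measure on this set. Let
$\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions, and put
$\psi(y)=(N!)^{-1/2}\det(\varphi_{k-1}(y_l))_{k,l=1}^N$. Then \eqref{eqn:cont}
and \eqref{eqn:disc} become
\begin{equation}\label{eqn:two}
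 \Wh=\int\psi^2\Phi\,dy,\qquad
 W=\int\psi^2\Phi\,d\mathsf m^N\Big/\int\psi^2\,d\mathsf m^N .
\end{equation}

\textit{Step $3$}. We use Mehler's formula, for $0<r<1$:
\begin{align*}
 \mathcal M_r(x,x')&=\sum_kr^k\varphi_k(x)\varphi_k(x')\\
 &=\frac1{\sqrt{\pi(1-r^2)}}\exp\Big(-\frac{1-r}{1+r}\frac{(x+x')^2}4
 -\frac{1+r}{1-r}\frac{(x-x')^2}4\Big).
\end{align*}
Taking $r=e^{-2\theta}$, we get for real $p$
\begin{equation}\label{eqn:HS}
\begin{split}
 \sum_{k,l}r^{k+l}\Big|\int\varphi_k\varphi_le^{\ii px}dx\Big|^2
 &=\iint\mathcal M_r(x,x')^2e^{\ii p(x-x')}dx\,dx'\\
 &=\frac{e^{-p^2\tanh\theta/2}}{1-r^2}.
\end{split}
\end{equation}
Since $\lambda T<\pi^2$, we can fix $\epsilon,\theta>0$ with
$(1+\epsilon)\theta<(\pi^2/\lambda T)\tanh\theta$. Let $N'$ be the integer part
of $(1+\epsilon)N$, let $V$ be the span of $\varphi_0,\dots,\varphi_{N'-1}$, and
let $\mathsf G=(\int\varphi_k\varphi_l\,d\mathsf m)_{k,l<N'}$.

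By Poisson's formula, $\mathsf G-I$ is a sum over $m\ne0$, with signs, of the
matrices $(\int\varphi_k\varphi_le^{\ii p_mx}dx)_{k,l<N'}$, where
$p_m=2\pi m/\beta$. By \eqref{eqn:HS}, the $m$-th matrix has Hilbert-Schmidt norm
at most
\[
 C\exp\big(2N'\theta-2\pi^2m^2N\tanh\theta/\lambda T\big).
\]
Hence $|\mathsf G-I|_{\mathrm{op}}\le Ce^{-\delta N}$, and with a smaller
$\delta$,
\begin{equation}\label{eqn:Gram}
 |\mathsf G^{\otimes k}-I|_{\mathrm{op}}\le Ce^{-\delta N}\qquad(k\le N).
\end{equation}
On $V^{\otimes k}$, the matrix $\mathsf G^{\otimes k}$ represents the scalar
product of $L^2(\mathsf m^k)$.

\textit{Step $4$}. Put $\mathcal E(y)=\exp(C_1\max_k|y_k|/\sqrt N)$. If $C_1$ is
large enough, \eqref{eqn:unif} and Cauchy's estimate for
$\zeta\mapsto\Phi(\zeta y)$ on $|\zeta|=3$ bound the homogeneous part of $\Phi$ of
degree $k$ by $C3^{-k}\mathcal E(y)$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$
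is the Taylor polynomial of degree $N'-N$. Then
\[
 \psi,\ \psi\Phi_1\in V^{\otimes N},\qquad |\Phi_1|\le C\mathcal E,\qquad
 |\Phi_2|\le C3^{-\epsilon N}\mathcal E .
\]

We claim that $\int\psi^2\mathcal E^2\le CN$, both for $dy$ and for
$\mathsf m^N$. We may assume $N\ge2$. For fixed $y_1$ we have
$\psi(y_1,\cdot)\in V^{\otimes(N-1)}$. By \eqref{eqn:Gram}, the integral of
$\psi^2$ over the other variables is, for either measure, at most
\[
 \frac CN\sum_{k<N}\varphi_k(y_1)^2\le\frac CN\,\mathcal M_{1-1/N}(y_1,y_1)
 \le\frac C{\sqrt N}\,e^{-y_1^2/2N}.
\]
Since $\mathcal E^2\le\sum_ke^{2C_1|y_k|/\sqrt N}$ and $\psi^2$ is symmetric, the
claim follows by integrating over $y_1$.

The contribution of $\Phi_2$ to each of the integrals in \eqref{eqn:two} is
therefore $O(N3^{-\epsilon N})$. For $\Phi_1$, \eqref{eqn:Gram} gives
\[
 \Big|\int\psi^2\Phi_1\,d\mathsf m^N-\int\psi^2\Phi_1\,dy\Big|
 \le Ce^{-\delta N}\|\psi\Phi_1\|_{L^2(dy)}\le C\sqrt Ne^{-\delta N}.
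\]
Likewise $\int\psi^2d\mathsf m^N=1+O(e^{-\delta N})$. As $W$ and $\Wh$ are bounded
uniformly in $N$, the theorem follows from \eqref{eqn:two}.
\end{proof}

\section{Example}
\label{sect:7}
We sum the Feynman series of a figure-eight curve. Let $G=SU(2)$ with
$(X,Y)=-\frac12\Tr XY$, and take the trace in the defining representation. Then
$\ft=\mathbb R$, $\rho=1$, $\Lambda^*=2\pi\Z$ and $\kappa=1$. Writing $\chi_n$ for
the character of dimension $n$, we have
$p_\tau=\sum_{n\ge1}ne^{-\tau(n^2-1)/2}\chi_n$. Let the two lobes have areas $a_1$
and $a_2$, and put
\[
 \tau_k=\lambda a_k,\qquad\tau_\pm=\tau_1\pm\tau_2,\qquad\tau=\lambda T .
\]

\textit{Step $1$}. By (b),
\[
 p_\tau(1)\,W=\iint\Tr(g_1g_2^{-1})\,p_{\tau_1}(g_1)\,p_{\tau_2}(g_2)\,
 p_{\tau-\tau_+}(g_1g_2)\,dg_1dg_2 .
\]
We use $\Tr(g_1g_2^{-1})=\Tr g_1\Tr g_2-\Tr g_1g_2$ together with
\[
 \int\chi_2\chi_n\,p_x\,dg=e^{-x(n^2-1)/2}v_x(n),\qquad
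 v_x(n)=2e^{-x/2}(n\cosh xn-\sinh xn).
\]
The result is
$W=\sum_{n\in\Z}e^{-\tau n^2/2}\,\Xi(n)\big/\sum_{n\in\Z}n^2e^{-\tau n^2/2}$,
where
\begin{align*}
 \Xi(n)&=v_{\tau_1}(n)v_{\tau_2}(n)-n\,v_{\tau_+}(n)\\
 &=2e^{-\tau_+/2}\big\{(n^2-1)\cosh\tau_-n-n\sinh\tau_+n+\cosh\tau_+n\big\}.
\end{align*}

\textit{Step $2$}. By Poisson's formula, replacing both sums by integrals changes
$W$ by an exponentially small amount as $\lambda\downarrow0$. The quotient of the
integrals is entire in $\lambda$, so by Theorem~\ref{thm:2} it equals $\Wh$. Thus,
whatever the shape of the curve and the area form, its Feynman diagrams add up to
\[
 \Wh(\lambda)=2e^{-\tau_+/2}\Big\{\Big(1-\tau+\frac{\tau_-^2}\tau\Big)
 e^{\tau_-^2/2\tau}+(\tau-\tau_+)\,e^{\tau_+^2/2\tau}\Big\}.
\]
For $a_2=0$ this reduces to the known value $2(1-x)e^{-x/2}$ for a simple curve,
with $x=\lambda a_1(T-a_1)/T$.

\textit{Step $3$}. The integral of $c\,dz$ along the curve is $\pm(a_1-a_2)$. For
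$\nu=\pm2\pi$, \eqref{eqn:Wnu} therefore gives $Z_\nu(0)=-4\pi^2$ and
$W_\nu(0)=-8\pi^2\cos(2\pi(a_1-a_2)/T)$. By \eqref{eqn:inst},
\[
 W(\lambda)-\Wh(\lambda)=\frac{16\pi^2}{\lambda T}\,e^{-2\pi^2/\lambda T}
 \Big(1-\cos\frac{2\pi(a_1-a_2)}T+O(\lambda)\Big).
\]
Since $\ell=2\pi$ and $\kappa=1$, the order of the error in \eqref{eqn:main} is
attained whenever $a_1\ne a_2$.

\end{document}
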